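\documentclass{amsart}

\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Qb}{\overline{\QQ}}
\newcommand{\mo}{\mathfrak{o}}
\newcommand{\ma}{\mathfrak{a}}
\newcommand{\md}{\mathfrak{d}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ov}[1]{\overline{#1}}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rank}{rank}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\theoremstyle{definition}
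\newtheorem*{question}{Question}

\begin{document}

\title{Bounding the degree in the absolute Siegel lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how large the degree of the solutions has to be in the absolute Siegel lemma of Roy and Thunder. For an $n$-dimensional space over a number field of root discriminant $\delta$, degree $(1+\log\delta)^{n-1}$ always suffices, and over the fields of any fixed degree this order of magnitude is necessary. More generally, we find the order of magnitude of the exponent of $\delta$ when the degree of the solutions is prescribed. The proofs rest on ramification theory, symmetric tensors, and the geometry of numbers.
\end{abstract}

\maketitle

\section{Introduction}

Few tools of Diophantine analysis have proved as durable as the remark of Thue and Siegel~\cite{Sie} that an underdetermined homogeneous linear system over the integers has a small nonzero solution. Bombieri and Vaaler~\cite{BV} turned this remark into an intrinsic statement about the solution space, valid over any number field. To state their result, we regard $\Qb$ as a subfield of $\CC$. For a nonzero vector $x\in F^m$ over a number field $F$, we put
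\begin{equation}\label{height}
h(x):=\sum_v\frac{[F_v:\QQ_v]}{[F:\QQ]}\log\|x\|_v\qquad\text{and}\qquad H(x):=e^{h(x)}.
\end{equation}
Here $v$ runs through the places of $F$, each $|\cdot|_v$ extends one of the usual absolute values of $\QQ$, and $\|\cdot\|_v$ is the Euclidean norm for archimedean $v$ and the maximum norm otherwise. The height of a subspace $V\subset\Qb^m$ is the height of the exterior product of a basis, and $H(\{0\}):=1$. Throughout the paper, $K$ is a number field with degree $d$, ring of integers $\mo$, discriminant $\Delta$, and root discriminant $\delta:=|\Delta|^{1/d}$. The constants implied by $\ll$, $\gg$, $O$ depend only on the parameters shown in the subscript.

\begin{theorem}[Bombieri--Vaaler~\cite{BV}]\label{thmBV}
Let $V\subset\Qb^m$ be an $n$-dimensional subspace defined over $K$. Then $V$ has a basis $x_1,\dotsc,x_n\in K^m$ such that
\[H(x_1)\cdots H(x_n)\ll_n\delta^{n/2}H(V).\]
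\end{theorem}

Roy and Thunder~\cite{RT1} showed that some power of the discriminant is unavoidable here. They also discovered that it disappears if the basis may be chosen over $\Qb$.

\begin{theorem}[Roy--Thunder~\cite{RT2}]\label{thmRT}
Every $n$-dimensional subspace $V\subset\Qb^m$ has a basis $x_1,\dotsc,x_n$ such that
\[H(x_1)\cdots H(x_n)\ll_n H(V).\]
\end{theorem}

This \emph{absolute Siegel lemma} also follows from the work of Zhang~\cite{Z}. It is used when the discriminant would be too costly, for instance in the theory of linear forms in logarithms \cite[\S 4]{Ga}. Its drawback is that it says nothing about the degree of the solutions (cf.\ the introduction of \cite{Fu}). Forst and Fukshansky~\cite{FF} avoid the discriminant without leaving $K$, but with a weaker dependence on $H(V)$. Gaudron and R\'emond~\cite{GR2} study the infinite extensions that can take the place of $\Qb$.

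The purpose of this paper is to find the degree that Theorem~\ref{thmRT} requires and, more generally, to describe the passage from Theorem~\ref{thmBV} to Theorem~\ref{thmRT} as the permitted degree grows. By the \emph{degree over $K$} of a nonzero vector we mean the number of conjugates over $K$ of the line that it spans.

\begin{theorem}\label{thmupper}
Let $n\geq 2$ and $N\geq 1$ be integers, and let $V\subset\Qb^m$ be an $n$-dimensional subspace defined over $K$. Then $V$ has a basis $x_1,\dotsc,x_n$, each member of which has degree at most $N$ over $K$, such that
\begin{equation}\label{upper}
H(x_1)\cdots H(x_n)\ll_n\delta^{2n^2N^{-1/(n-1)}}H(V).
\end{equation}
\end{theorem}

The rate $N^{-1/(n-1)}$ is the correct one. This is so over every number field, and even if we ask for a single vector.

\begin{theorem}\label{thmlower}
For all $n\geq 2$ and $d\geq 1$, there is a constant $c=c(n,d)>0$ with the following property. For every number field $K$ of degree $d$ and every integer $N\geq 1$, there is an $n$-dimensional subspace $V\subset\Qb^{2n}$ defined over $K$ such that
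\begin{equation}\label{lower}
H(x)\gg_{n,d}\delta^{cN^{-1/(n-1)}}H(V)^{1/n}
\end{equation}
for all nonzero $x\in V$ of degree at most $N$ over $K$.
\end{theorem}

Choosing $N$ so that the power of $\delta$ is bounded, we obtain the answer to our initial question.

\begin{corollary}\label{corupper}
If $n\geq 2$ and $V$ is defined over $K$, then the vectors in Theorem~\ref{thmRT} can be chosen of degree at most $(1+\log\delta)^{n-1}$ over $K$, with an implied constant still depending only on $n$.
\end{corollary}

\begin{corollary}\label{corlower}
Let $n\geq 2$ and $C\geq 1$. For every number field $K$ of degree $d$, there is an $n$-dimensional subspace $V\subset\Qb^{2n}$ defined over $K$ in which every nonzero vector of height at most $CH(V)^{1/n}$ has degree $\gg_{n,d,C}(\log\delta)^{n-1}$ over $K$.
\end{corollary}

The degree bound in Corollary~\ref{corupper} involves neither $H(V)$, nor $m$, nor $d$. By Corollary~\ref{corlower}, the exponent $n-1$ cannot be lowered, not even for quadratic fields. In particular, no bound in terms of $n$ and $d$ alone is possible. We do not determine the best constants in the exponents of \eqref{upper} and \eqref{lower}.

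We prove Theorem~\ref{thmupper} by intersecting $n-1$ hypersurfaces of small height and of degree about $N^{1/(n-1)}$. For Theorem~\ref{thmlower}, we distort the standard norm in different ways at the different embeddings of $K$. A vector $x$ of small degree and small distorted height gives rise to a subspace of small distorted height, namely the span of the conjugates of $x^{\otimes k}$, where $k$ is of order $N^{1/(n-1)}$. Ramification allows us to replace this span by a subspace defined over a smaller field. The new subspace feels opposite distortions at the same time, and for this reason it cannot be small. The replacement step relies on the following inequality.

\begin{theorem}\label{thmram}
Let $L\neq\QQ$ be a finite Galois extension of $\QQ$ with group $G$ and root discriminant $\delta_L$. There is a conjugacy class $\cC\neq\{1\}$ of $G$ such that, for every $\tau\in\cC$ and every subspace $W\subset\Qb^m$ defined over $L$,
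\begin{equation}\label{ram}
h(W\cap\tau W)+h(W+\tau W)\leq 2h(W)-\frac{\log\delta_L}{|G|-1}\dim\frac{W}{W\cap\tau W}.
\end{equation}
\end{theorem}

Without its last term, \eqref{ram} is the familiar submodularity of heights \cite{St,Gr}. The last term reflects the fact that a determinant with conjugate rows is divisible by ramified primes. This principle underlies Silverman's inequality~\cite{Sil}, and it was developed for minors of arbitrary size by Fr\k{a}czyk, Harcos and Maga~\cite[Prop.~1]{FHM}.

The constant $c(n,d)$ produced by our proof decays rapidly with $d$, whereas Theorem~\ref{thmupper} is uniform in $d$. We leave the following problem open.

\begin{question}
Does Theorem~\ref{thmlower} hold with constants that depend only on $n$?
\end{question}

\section{Non-archimedean estimates}

Here we prove Theorem~\ref{thmram}, and we deduce from it a descent principle for twisted heights.

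\begin{proof}[Proof of Theorem~\ref{thmram}]
Let $\mo_L$ and $\Delta_L$ be the ring of integers and the discriminant of $L$. For $\tau\in G\setminus\{1\}$, let $\ma_\tau$ be the ideal generated by the differences $\tau y-y$ with $y\in\mo_L$. By Hilbert's formula \cite[Ch.~IV, \S 1]{Se}, the product of these $|G|-1$ ideals is the different of $L$. Hence some $\tau$ satisfies
\begin{equation}\label{ideal}
[\mo_L:\ma_\tau]\geq|\Delta_L|^{1/(|G|-1)}.
\end{equation}
Since $\ma_{g\tau g^{-1}}=g\ma_\tau$, this bound holds on the whole conjugacy class of $\tau$, which we take for $\cC$.

Given a subspace $W$ defined over $L$, we regard $\Lambda(W):=W\cap\mo_L^m$ as a Euclidean lattice by means of the quadratic form $\sum_{g\in G}\|gx\|^2$. By a formula of Schmidt~\cite[Th.~1]{Sc},
\begin{equation}\label{schmidt}
\covol\Lambda(W)=|\Delta_L|^{(\dim W)/2}H(W)^{|G|}.
\end{equation}
Let $\tau\in\cC$, write $\Lambda:=\Lambda(W)$ and $w:=\dim W$, and let $\rho$ be the dimension appearing in \eqref{ram}. The isomorphism $\Lambda/(\Lambda\cap\tau\Lambda)\to(\Lambda+\tau\Lambda)/\tau\Lambda$ is induced by an orthogonal projection, so it does not increase covolumes. Therefore
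\begin{equation}\label{submod}
\covol(\Lambda\cap\tau\Lambda)\covol(\Lambda+\tau\Lambda)\leq\covol(\Lambda)\covol(\tau\Lambda)=\covol(\Lambda)^2.
\end{equation}

We have $\Lambda\cap\tau\Lambda=\Lambda(W\cap\tau W)$, while $\Lambda+\tau\Lambda$ has finite index in $\Lambda(W+\tau W)$. To estimate this index, we reduce modulo $\ma_\tau$. The module $\Lambda(W+\tau W)$ is a direct summand of $\mo_L^m$ of rank $w+\rho$, hence its image in $(\mo_L/\ma_\tau)^m$ has order $[\mo_L:\ma_\tau]^{w+\rho}$. On the other hand, $\tau$ acts trivially modulo $\ma_\tau$, so $\Lambda+\tau\Lambda$ has the same image as $\Lambda$, of order $[\mo_L:\ma_\tau]^w$. It follows that
\[[\Lambda(W+\tau W):\Lambda+\tau\Lambda]\geq[\mo_L:\ma_\tau]^\rho.\]
We insert this bound and \eqref{schmidt} into \eqref{submod}. The powers of $|\Delta_L|$ cancel, and we are left with
\[h(W\cap\tau W)+h(W+\tau W)\leq 2h(W)-\frac{\rho}{|G|}\log[\mo_L:\ma_\tau].\]
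By \eqref{ideal}, this proves Theorem~\ref{thmram}.
\end{proof}

Let $\Sigma:=\Hom(K,\CC)$. A \emph{Hermitian lattice} over $K$ is a finitely generated projective $\mo$-module $E$ with Hermitian norms $\|\cdot\|_\sigma$ on the spaces $E\otimes_\sigma\CC$ ($\sigma\in\Sigma$), compatible with complex conjugation. Over any finite extension of $K$, we use these norms at the archimedean places, and the maximum norm in a local basis of $E$ at the other places. Then \eqref{height} defines a height $h_E$ on the nonzero vectors of $E\otimes\Qb$ and, through exterior powers, on its subspaces. We write $h(E)$ for the height of the whole space. These heights are invariant under $\Gal(\Qb/K)$, and by Hadamard's inequality the height of a subspace is at most the sum of the heights of the vectors in any basis of it.

For example, let $B=(B_\sigma)_{\sigma\in\Sigma}$ be a family in $\GL_m(\CC)$ with $B_{\ov\sigma}=\ov{B_\sigma}$. The norms $\|B_\sigma x\|$ turn $\mo^m$ into a Hermitian lattice, whose height we denote by $h_B$. For $b\in\GL_m(\CC)$ and a subspace $W$ with basis $y_1,\dotsc,y_w$, put
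\[\psi(b,W):=\log\frac{\|by_1\wedge\dotsb\wedge by_w\|}{\|y_1\wedge\dotsb\wedge y_w\|}.\]
From now on, $L$ is the Galois closure of $K$, and $G:=\Gal(L/\QQ)$. If $W$ is defined over $L$, then
\begin{equation}\label{twisted}
h_B(W)=h(W)+\frac{1}{|G|}\sum_{g\in G}\psi(B_{g|K},gW).
\end{equation}
For $d>1$, we let $\Gamma$ be the subgroup of $G$ generated by the class $\cC$ of Theorem~\ref{thmram}. It is normal and nontrivial. We also put
\begin{equation}\label{eta}
\eta:=\frac{\log\delta}{d!},\qquad\text{so that}\qquad 0<\eta\leq\frac{\log\delta_L}{|G|-1}.
\end{equation}

\begin{proposition}\label{propdescent}
Let $d>1$, and assume that all the matrices $B_\sigma^{\pm 1}$ have operator norm at most $e^\beta$, where $2\beta<\eta$. Let $W_0\subset\Qb^m$ be a nonzero subspace defined over $L$. Then there is a nonzero $\Gamma$-invariant subspace $W\subset\sum_{g\in G}gW_0$, defined over $L$, such that
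\[\frac{h_B(W)}{\dim W}\leq\frac{h_B(W_0)}{\dim W_0}.\]
\end{proposition}

\begin{proof}
Each $B_\sigma$ changes the distance from a vector to a subspace by a factor between $e^{-\beta}$ and $e^\beta$. Hence
\begin{equation}\label{lipschitz}
|\psi(B_\sigma,W_2)-\psi(B_\sigma,W_1)|\leq\beta\dim(W_2/W_1)\qquad\text{whenever}\qquad W_1\subset W_2.
\end{equation}
In particular, $h_B-h$ is bounded. By Northcott's theorem, $h_B(W)/\dim W$ attains a minimum $\lambda$ on the nonzero subspaces of $\sum_g gW_0$ defined over $L$. Let $W$ attain this minimum, let $\tau\in\cC$, and let $\rho$ be the codimension of $W\cap\tau W$ in $W$. From the definition of $\lambda$, and from \eqref{ram}, \eqref{twisted}, \eqref{eta}, \eqref{lipschitz}, we get
\[2\lambda\dim W\leq h_B(W\cap\tau W)+h_B(W+\tau W)\leq 2h_B(W)-\rho(\eta-2\beta)=2\lambda\dim W-\rho(\eta-2\beta).\]
Thus $\rho=0$. So $W$ is invariant under every $\tau\in\cC$, and Proposition~\ref{propdescent} follows.
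\end{proof}

\section{Algebraic estimates}

This section contains a nonvanishing result for symmetric tensors and a bound for resultants.

The coordinates of $(\CC^n)^{\otimes t}$ are indexed by the words $I\in\{1,\dotsc,n\}^t$. The \emph{weight} of a word, and of the corresponding coordinate, is the number of its letters $1$ minus the number of its letters $2$. For $y_1,\dotsc,y_w\in(\CC^n)^{\otimes k}$ and $t:=kw$, we identify $y_1\wedge\dotsb\wedge y_w$ with the tensor
\begin{equation}\label{wedge}
P:=\sum_{\pi\in S_w}\sgn(\pi)\,y_{\pi(1)}\otimes\dotsb\otimes y_{\pi(w)}\in(\CC^n)^{\otimes t}.
\end{equation}
Up to sign, the nonzero coordinates of $P$ are the nonzero $w\times w$ minors of the matrix with columns $y_1,\dotsc,y_w$. For an $n\times n$ matrix $Z$, the tensor $Z^{\otimes t}P$ is the exterior product of the vectors $Z^{\otimes k}y_j$.

Let $p_{ij}$ ($1\leq i,j\leq n$) be the first $n^2$ primes. For a prime $f$, consider the real matrix
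\begin{equation}\label{radicals}
U:=\bigl(p_{ij}^{1/f}\bigr)_{1\leq i,j\leq n}.
\end{equation}
By a theorem of Besicovitch~\cite{Be}, its entries generate a field of degree $f^{n^2}$. In particular, $U$ is invertible.

\begin{proposition}\label{propweight}
Let $n\geq 2$ and $\ell\geq 1$ be integers, let $k:=2n\ell$, and let $f>8n$ be a prime. Let $F$ be a number field of degree prime to $f$, and let $J\in\GL_n(F)$. Let $y_1,\dotsc,y_w\in(F^n)^{\otimes k}$ be linearly independent symmetric tensors, where
\begin{equation}\label{smalldim}
1\leq w\leq\bigl(\ell/(n-1)\bigr)^{n-1}.
\end{equation}
Then, in the notation \eqref{wedge}--\eqref{radicals}, the tensor $(JU)^{\otimes t}P$ has a nonzero coordinate of weight at least $t/(4n)$, and also one of weight at most $-t/(4n)$.
\end{proposition}

The proof uses two known devices: differentiating a family of divisors with respect to its parameters, as in \cite{EKL}, and counting multiplicities on a grid, as in \cite{DKSS}.

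\begin{proof}
We identify the symmetric tensors in $(\CC^n)^{\otimes k}$ with the forms of degree $k$ in $T_1,\dotsc,T_n$, so that $\GL_n(\CC)$ acts by linear substitutions. Let $W$ be the complex span of $y_1,\dotsc,y_w$.

First, we claim that there is a nonzero linear form whose $(\ell+1)$-th power divides no nonzero element of $W$. Suppose otherwise, and consider the forms
\[u_\xi:=\xi_1T_1+\dotsb+\xi_{n-1}T_{n-1}+T_n,\qquad\xi\in\CC^{n-1}.\]
Divisibility by $u_\xi^{\ell+1}$ is a system of linear conditions on $W$ whose coefficients are polynomials in $\xi$. This system has a nonzero solution for every $\xi$, hence also one in $W\otimes\CC[\xi]$. We write such a solution as $u_\xi^a\theta(\xi,T)$, where $a>\ell$ and $u_\xi\nmid\theta$ in $\CC[\xi,T]$. Fix a point $\xi_0$ such that $u:=u_{\xi_0}$ does not divide $\theta_0:=\theta(\xi_0,T)$. For a multi-index $b=(b_1,\dotsc,b_{n-1})$ with $|b|\leq a$, the derivative $\partial_\xi^b(u_\xi^a\theta)$ at $\xi_0$ belongs to $W$, and it is congruent to
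\[\frac{a!}{(a-|b|)!}\,u^{a-|b|}\,T_1^{b_1}\cdots T_{n-1}^{b_{n-1}}\,\theta_0\pmod{u^{a-|b|+1}}.\]
These derivatives are linearly independent, as we see by looking at the terms with maximal $|b|$ in a linear relation. Hence
\[w\geq\binom{a+n-1}{n-1}>\bigl(\ell/(n-1)\bigr)^{n-1},\]
which contradicts \eqref{smalldim} and proves the claim.

By the claim, there is $Z_0\in\GL_n(\CC)$ such that no nonzero element of $Z_0^{\otimes k}W$ is divisible by $T_2^{\ell+1}$. In other words, $Z_0^{\otimes k}W$ projects injectively to the coordinates whose words contain the letter $2$ at most $\ell$ times. So $Z_0^{\otimes t}P$ has a nonzero coordinate whose word $I$ contains the letter $2$ at most $\ell w$ times. Some other letter occurs in $I$ at least $(k-\ell)w/(n-1)\geq 2\ell w$ times. After multiplying $Z_0$ by a permutation matrix, we can assume that this letter is $1$. Then $I$ has weight at least $\ell w=t/(2n)$, and
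\[Q(Z):=\bigl((JZ)^{\otimes t}P\bigr)_I\]
is a nonzero polynomial of degree $t$ over $F$ in the entries $z_{ij}$ of $Z$.

Second, we bound the order of vanishing $\mu$ of $Q$ at $U$. Since $[F:\QQ]$ is prime to $f$, the conjugates of $U$ over $F$ fill the whole grid defined by the equations $z_{ij}^f=p_{ij}$. Therefore $Q$ vanishes to order exactly $\mu$ at every point of this grid. By repeated division, we can write
\[Q=\sum_{|b|\leq t/f}Q_b\prod_{i,j}\bigl(z_{ij}^f-p_{ij}\bigr)^{b_{ij}},\]
where each $Q_b$ has degree less than $f$ in each variable. Choose $b$ with $Q_b\neq 0$ and $|b|$ minimal. There is a point of the grid at which $Q_b$ does not vanish. The functions $z_{ij}^f-p_{ij}$ are local coordinates there, so $\mu=|b|\leq t/f$.

Finally, put $P':=(JU)^{\otimes t}P$. By an affine change of variables, the polynomial $Y\mapsto((1+Y)^{\otimes t}P')_I$ has a nonzero homogeneous part of degree $\mu$. This part involves only the coordinates of $P'$ whose words differ from $I$ in at most $\mu$ positions. One of these coordinates is therefore nonzero, and its weight is at least
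\[\frac{t}{2n}-2\mu\geq\frac{t}{2n}-\frac{2t}{f}\geq\frac{t}{4n}.\]
Exchanging the roles of the letters $1$ and $2$ gives the other assertion of Proposition~\ref{propweight}.
\end{proof}

We refer to \cite{J} for the resultant of $n$ forms $\varphi_1,\dotsc,\varphi_n$ in $n$ variables, of degrees $k_1,\dotsc,k_n$. It is a polynomial over the integers in their coefficients, homogeneous of degree $\prod_{j\neq i}k_j$ in $\varphi_i$, and it vanishes precisely when the forms have a nonzero common zero. It equals $1$ for $\varphi_i=T_i^{k_i}$, and a linear change of variables $Z$ multiplies it by $(\det Z)^{k_1\cdots k_n}$. The next bound is known (cf.\ \cite{So}), but its proof is short.

\begin{proposition}\label{propres}
If the coefficients of each $\varphi_i$ are complex numbers whose absolute values sum to at most $1$, then $|\Res(\varphi_1,\dotsc,\varphi_n)|\leq 1$.
\end{proposition}

\begin{proof}
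The polynomial $z\mapsto\Res(zT_1^{k_1}+\varphi_1,\dotsc,zT_n^{k_n}+\varphi_n)$ is monic. At any of its roots $z$, the forms have a nonzero common zero, and a largest coordinate of this zero shows that $|z|\leq 1$. Hence the constant term has absolute value at most $1$.
\end{proof}

\section{Archimedean estimates}

We now turn to Theorems~\ref{thmupper}--\ref{thmlower} and their corollaries. We need Theorem~\ref{thmRT} in the generality of twisted heights, in which it was proved \cite[Th.~2.2]{RT2}: for every Hermitian lattice $E$ of rank $n$, the space $E\otimes\Qb$ has a basis with
\begin{equation}\label{absolute}
h_E(x_1)+\dotsb+h_E(x_n)\leq h(E)+O_n(1).
\end{equation}

Let us call $E$ \emph{balanced} if $h(E)=0$ and $h_E(W)\geq 0$ for all subspaces $W\subset E\otimes\Qb$. The dual $E^\vee$ of a balanced lattice is balanced, because $h_{E^\vee}(W^\perp)=h_E(W)-h(E)$. Also, if a saturated submodule $E'\subset E$ and the quotient $E/E'$ are balanced for the induced norms, then so is $E$. Indeed, $h_E(W)$ is at least the sum of the heights of the kernel and the image of $W\to(E/E')\otimes\Qb$, with equality when $W$ is the whole space.

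\begin{proposition}\label{propbalanced}
Let $E$ be a balanced Hermitian lattice of rank $n$ over $K$, and let $k\geq 1$ be an integer. Then $E\otimes\Qb$ is spanned by vectors $x$ of degree at most $k^{n-1}$ over $K$ that satisfy
\begin{equation}\label{balanced}
h_E(x)\leq\frac{n-1}{k}\log\delta+O_n(1).
\end{equation}
\end{proposition}

\begin{proof}
The case $n=1$ is trivial, so let $n\geq 2$. It suffices to find, for any nonzero linear form $u_0$ on $E\otimes\Qb$, such a vector with $u_0(x)\neq 0$.

Let $M:=\Sym^k(E^\vee)$ be the module of forms of degree $k$ on $E$, and let $R\leq n^k$ be its rank. We fix orthonormal bases of the spaces $E\otimes_\sigma\CC$, compatibly with complex conjugation. The Euclidean norms of the coefficients in these bases make $M$ a Hermitian lattice.

We begin by bounding heights in $M^\vee$ from below; see \cite{GR1} for sharper estimates of this kind. As $E^\vee$ is balanced, \eqref{absolute} provides a basis $u_1,\dotsc,u_n$ of $E^\vee\otimes\Qb$ whose members have height $O_n(1)$. The monomials of degree $k$ in $u_1,\dotsc,u_n$ span $M\otimes\Qb$. Their height is at most $O_n(k)$, by Gauss's lemma and the submultiplicativity of the $\ell^1$-norm of polynomials. A nonzero $y\in M^\vee\otimes K$ takes a nonzero value on one of these monomials, so the product formula gives
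\begin{equation}\label{dualheight}
h_{M^\vee}(y)\geq-O_n(k).
\end{equation}

Next, we regard $M$ as a Euclidean lattice of rank $dR$ with $|\varphi|^2:=\sum_\sigma\|\varphi\|_\sigma^2$. Under the trace pairing, its dual is $\md^{-1}M^\vee$ with $|y|^2=\sum_\sigma\|y\|_\sigma^2$, where $\md$ is the different of $K$. The non-archimedean places contribute at most $\log\delta$ to the height of a nonzero $y\in\md^{-1}M^\vee$. Hence \eqref{dualheight} implies that
\[|y|\geq\sqrt{d}\,\prod_{\sigma\in\Sigma}\|y\|_\sigma^{1/d}\geq\sqrt{d}\,\delta^{-1}e^{-O_n(k)}.\]
By Banaszczyk's transference theorem~\cite[Th.~2.1]{Ba}, the last minimum of a lattice times the first minimum of its dual is at most the rank. So there are forms $\theta_1,\dotsc,\theta_R\in M$, linearly independent over $K$, with $|\theta_j|\leq\sqrt{d}\,\delta e^{O_n(k)}$.

We fix a basis of $E\otimes K$ in which to compute resultants, and we denote its exterior product by $\omega$. The expression $\Res(\varphi_1,\dotsc,\varphi_{n-1},u_0)$ is a nonzero polynomial in $\varphi_1,\dotsc,\varphi_{n-1}\in M\otimes\Qb$, of degree $k^{n-2}$ in each of them. Therefore it is nonzero for some linear combinations $\varphi_i$ of the $\theta_j$'s with coefficients in $\{0,1,\dotsc,k^{n-2}\}$. We fix such forms $\varphi_i\in M$. They satisfy
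\begin{equation}\label{smallforms}
\frac{1}{d}\sum_{\sigma\in\Sigma}\log\|\varphi_i\|_\sigma\leq\log\frac{|\varphi_i|}{\sqrt{d}}\leq\log\delta+O_n(k).
\end{equation}
As a function of the linear form $u$, the resultant $\Res(\varphi_1,\dotsc,\varphi_{n-1},u)$ is a nonzero form of degree $k^{n-1}$ over $K$, whose zero set is a union of hyperplanes. Hence
\begin{equation}\label{factor}
\Res(\varphi_1,\dotsc,\varphi_{n-1},u)=\prod_{j=1}^{k^{n-1}}u(x_j)
\end{equation}
for suitable $x_j\in E\otimes\Qb$. Each $x_j$ has degree at most $k^{n-1}$ over $K$, and $u_0(x_j)\neq 0$.

It remains to estimate the heights of the $x_j$'s, which amounts to a simple case of the arithmetic B\'ezout inequality~\cite{BGS}. Let $v$ be a place of a finite extension of $K$ over which all the $x_j$'s are defined. If $v$ is non-archimedean, then we pass to a local basis of $E$ in \eqref{factor}, and Gauss's lemma yields
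\[\prod_j\|x_j\|_v\leq\|\omega\|_v^{k^{n-1}}.\]
If $v$ is archimedean, then we pass to the chosen orthonormal basis, and we average the logarithm of the absolute value of \eqref{factor} over the forms $u$ with all coefficients of modulus $1/n$. By Jensen's formula, the average of $\log|u(x_j)|_v$ is at least $\log(n^{-3/2}\|x_j\|_v)$. So Proposition~\ref{propres} yields
\[\prod_j\|x_j\|_v\leq\bigl(n^{3/2}\|\omega\|_v\bigr)^{k^{n-1}}\prod_{i=1}^{n-1}\bigl(\sqrt{R}\,\|\varphi_i\|_v\bigr)^{k^{n-2}}.\]
We combine these local bounds as in \eqref{height}. The height of $\omega$ is $h(E)=0$, so \eqref{smallforms} gives
\[\sum_j h_E(x_j)\leq(n-1)k^{n-2}\log\delta+O_n(k^{n-1}).\]
Thus one of the $x_j$'s satisfies \eqref{balanced}, and Proposition~\ref{propbalanced} is proved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmupper}]
Let $E:=V\cap\mo^m$, with the norms induced from $\CC^m$. Since $E$ is a direct summand of $\mo^m$, the height $h_E$ is the restriction of $h$. We use the Harder--Narasimhan filtration of $E$, which is compatible with finite extensions of $K$ (see \cite{Gr} and \cite[App.~A]{Bo}). It consists of saturated submodules $0=E_0\subset E_1\subset\dotsb\subset E_r=E$, and there are real numbers $\nu_1<\dotsb<\nu_r$ such that $E_j/E_{j-1}$ becomes balanced when its archimedean norms are multiplied by $e^{-\nu_j}$. In particular,
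\begin{equation}\label{slopes}
h(V)=\sum_{j=1}^r\nu_j\rank(E_j/E_{j-1}).
\end{equation}

For each $\sigma\in\Sigma$, we split the filtration of $E\otimes_\sigma\CC$ orthogonally, and we multiply the norm on the $j$-th summand by $e^{-\nu_j}$. Let $h'$ be the resulting height. For the new norms, every $E_j$ is balanced, and
\[h(x)\leq h'(x)+\nu_j,\qquad 0\neq x\in E_j\otimes\Qb.\]
We apply Proposition~\ref{propbalanced} to $E_1,\dotsc,E_r$ in turn, with $k:=\lfloor N^{1/(n-1)}\rfloor$. At the $j$-th step, we extend the basis already found for $E_{j-1}\otimes\Qb$ to a basis of $E_j\otimes\Qb$. This produces a basis $x_1,\dotsc,x_n$ of $V$ whose members have degree at most $k^{n-1}\leq N$ over $K$. By \eqref{slopes},
\[h(x_1)+\dotsb+h(x_n)\leq h(V)+\frac{n(n-1)}{k}\log\delta+O_n(1).\]
As $2k\geq N^{1/(n-1)}$, this establishes Theorem~\ref{thmupper}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmlower}]
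In this proof, all implied constants depend only on $n$ and $d$. We put
\[\ell:=\bigl\lceil(n-1)(dN)^{1/(n-1)}\bigr\rceil\qquad\text{and}\qquad k:=2n\ell\ll N^{1/(n-1)}.\]
Let $f$ be the least prime exceeding $\max(d,8n)$, let $U$ be the matrix \eqref{radicals}, and let $e^{\kappa}$ be the larger of the operator norms of $U$ and $U^{-1}$. With $\eta=(\log\delta)/d!$ as before, we set
\begin{equation}\label{defs}
s:=\frac{\eta}{3k}-\kappa.
\end{equation}
If $s\leq 0$, then $\log\delta\ll N^{1/(n-1)}$, and \eqref{lower} holds for a coordinate subspace $V$ and any $c\leq 1$. So we assume that $s>0$. In particular, $d>1$.

First, we construct a twisted height on $\Qb^n$. Consider the functions $\eps:\Sigma\to\RR$ whose sum over each $\Gamma$-orbit is zero. They form a nonzero vector space, because $G$ acts faithfully on $\Sigma$ and $\Gamma\neq\{1\}$. This space is stable under complex conjugation, because $\Gamma$ is normal in $G$. Hence it contains a function with $\max_\sigma|\eps_\sigma|=1$ that satisfies either $\eps_{\ov\sigma}=\eps_\sigma$ for all $\sigma$, or $\eps_{\ov\sigma}=-\eps_\sigma$ for all $\sigma$. In these two cases, we put respectively
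\[J:=1_n\qquad\text{and}\qquad J:=\begin{pmatrix}1&i\\1&-i\end{pmatrix}\oplus 1_{n-2}.\]
Let $D:=\diag(1,-1,0,\dotsc,0)$ and $X:=J^{-1}DJ$. The matrix $X$ is Hermitian; it is real in the first case and purely imaginary in the second. Therefore the families
\[A_\sigma:=\exp(s\eps_\sigma X)\,U\qquad\text{and}\qquad B_\sigma:=A_\sigma^{\otimes k}\]
are compatible with complex conjugation. By \eqref{defs}, the matrices $B_\sigma^{\pm 1}$ have operator norm at most $e^{\eta/3}$. We shall prove that every nonzero $x\in\Qb^n$ of degree at most $N$ over $K$ satisfies
\begin{equation}\label{goal}
h_A(x)\geq\frac{s}{4nde_0}-O(1),\qquad\text{where}\qquad e_0:=2\,d!\,f^{n^2}.
\end{equation}

Let $W_0$ be the span of the conjugates of $x^{\otimes k}$ over $K$. This subspace is defined over $K$, and it has dimension at most $N$. Since $h_B(x^{\otimes k})=kh_A(x)$, Hadamard's inequality gives $h_B(W_0)\leq kh_A(x)\dim W_0$. The sum of the subspaces $gW_0$ consists of symmetric tensors and has dimension at most $dN$. By Proposition~\ref{propdescent}, there is a $\Gamma$-invariant space $W$ of symmetric tensors, defined over $L$, such that
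\begin{equation}\label{reduction}
1\leq w:=\dim W\leq dN\qquad\text{and}\qquad h_B(W)\leq t\,h_A(x),\quad\text{where}\quad t:=kw.
\end{equation}
For $g\in G$ and $r\in\RR$, let
\[\psi_g(r):=\psi\bigl((e^{rX}U)^{\otimes k},gW\bigr),\]
so that \eqref{twisted} reads
\begin{equation}\label{average}
h_B(W)=h(W)+\frac{1}{|G|}\sum_{g\in G}\psi_g(s\eps_{g|K}).
\end{equation}
We bound this expression from below in two ways.

The first bound uses the invariance of $W$. Since $X$ is Hermitian, $e^{2\psi_g(r)}$ is a linear combination of real exponential functions of $r$ with nonnegative coefficients. Hence $\psi_g$ is convex. For $\gamma\in\Gamma$ we have $\psi_{g\gamma}=\psi_g$. Moreover, as $\gamma$ runs through $\Gamma$, the embedding $g\gamma|K$ runs uniformly through the $\Gamma$-orbit of $g|K$. By our choice of $\eps$, it follows that
\[\frac{1}{|\Gamma|}\sum_{\gamma\in\Gamma}\psi_{g\gamma}(s\eps_{g\gamma|K})\geq\psi_g(0)\geq-\kappa t.\]
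Averaging over $g$, we obtain from \eqref{average} that
\begin{equation}\label{first}
h_B(W)\geq h(W)-O(t).
\end{equation}

The second bound uses the irrationality of $U$. Fix $g\in G$ and $r\in\RR$. Let $P$ be the exterior product of a basis of $gW$ defined over $L$. We measure $P$ and its transforms in the norm of the exterior power, which dominates each coordinate of the tensor \eqref{wedge}. The degree of $L(i)$ divides $2\,d!$, so it is prime to $f$. Also, \eqref{smalldim} holds by the choice of $\ell$. Thus Proposition~\ref{propweight} supplies a nonzero coordinate $\alpha$ of $(JU)^{\otimes t}P$ which $(e^{rD})^{\otimes t}$ multiplies by at least $e^{|r|t/(4n)}$. As $Je^{rX}U=e^{rD}JU$, we infer that
\[\psi_g(r)\geq\frac{|r|t}{4n}+\log\frac{|\alpha|}{\|P\|}-O(t).\]
The number $\alpha$ lies in the field generated over $L(i)$ by the entries of $U$, whose degree is at most $e_0$. The entries of $JU$ are algebraic integers with bounded conjugates. So $|\alpha|_v\leq\|P\|_v$ at the non-archimedean places of this field, and $|\alpha|_v\leq e^{O(t)}\|P\|_v$ at the archimedean places. Since $P$ has height $h(W)\geq 0$, the product formula gives
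\[\log\frac{|\alpha|}{\|P\|}\geq-e_0h(W)-O(t).\]
We substitute the last two bounds into \eqref{average}. The mean of $|\eps_\sigma|$ over $\Sigma$ is at least $1/d$, whence
\begin{equation}\label{second}
h_B(W)\geq\frac{st}{4nd}-(e_0-1)h(W)-O(t).
\end{equation}
Adding $e_0-1$ times \eqref{first} to \eqref{second}, we arrive at $e_0h_B(W)\geq st/(4nd)-O(t)$. In view of \eqref{reduction}, this proves \eqref{goal}.

Finally, we realize $h_A$ by a subspace. The family $(A_\sigma)$ is an $n\times n$ matrix over $K\otimes_\QQ\RR$, and $\mo$ is a full lattice in $K\otimes_\QQ\RR$. For each $q>0$, we can therefore choose an $n\times n$ matrix $Y$ over $\mo$ so that the differences $\sigma(Y)-qA_\sigma$ are bounded independently of $q$. If $q$ is large enough, then
\[\tfrac{1}{2}q\|A_\sigma z\|\leq\|(z,\sigma(Y)z)\|\leq 2q\|A_\sigma z\|,\qquad\sigma\in\Sigma,\quad z\in\CC^n.\]
Let $V:=\{(x,Yx):x\in\Qb^n\}$. The map $x\mapsto(x,Yx)$ preserves degrees over $K$, and it is an isometry at all non-archimedean places. Since $\det A_\sigma=\det U$, we conclude that
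\[h((x,Yx))=h_A(x)+\log q+O(1)\qquad\text{and}\qquad h(V)=n\log q+O(1).\]
Now \eqref{lower} follows from \eqref{defs}, \eqref{goal}, and $k\ll N^{1/(n-1)}$. This establishes Theorem~\ref{thmlower}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corupper}]
We apply Theorem~\ref{thmupper} with $N:=\lfloor 1+\log\delta\rfloor^{n-1}$. The power of $\delta$ in \eqref{upper} is then at most $e^{2n^2}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corlower}]
Let $c_0\leq 1$ be an admissible implied constant in \eqref{lower}, and put
\[N_0:=\left(\frac{c\log\delta}{1+\log(C/c_0)}\right)^{n-1}.\]
If $N_0<1$, then every nonzero vector has degree greater than $N_0$, and any $V$ will do. Otherwise, we apply Theorem~\ref{thmlower} with $N:=\lfloor N_0\rfloor$. In the resulting subspace, every nonzero vector of degree at most $N_0$ has height at least $eCH(V)^{1/n}$. This proves Corollary~\ref{corlower}.
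\end{proof}

\section{Comparison with the work of Roy--Thunder~\cite{RT2} and Silverman~\cite{Sil}}

For $n=2$, the existence of one short vector of controlled degree is implicit in the argument of Roy and Thunder~\cite{RT2}. Indeed, the adelic Minkowski theorem, applied to the $N$-th symmetric power of $V$, produces a binary form over $K$ of logarithmic height at most
\[\frac{N}{2}h(V)+\frac{1}{2}\log\delta+O(N).\]
One of its linear factors is a vector $x\in V$ of degree at most $N$ over $K$ with $H(x)\ll\delta^{1/(2N)}H(V)^{1/2}$. Roy and Thunder let $N$ tend to infinity, and they reach higher dimensions by an induction over $\Qb$, in which the degree is no longer recorded. In Proposition~\ref{propbalanced}, all the $n-1$ auxiliary forms are defined over $K$ itself, so the discriminant of a larger field never enters.

Let us now apply Theorem~\ref{thmram} to the line $W$ spanned by a vector $x$ whose coordinate ratios generate $L$. Then $W\cap\tau W=\{0\}$ and $h(W+\tau W)\geq 0$, so that
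\begin{equation}\label{silverman}
H(x)\geq\delta_L^{1/(2|G|-2)}.
\end{equation}
This is Silverman's inequality~\cite[Th.~2]{Sil} for a Galois extension of $\QQ$. One could try to prove Theorem~\ref{thmlower} by applying an inequality like \eqref{silverman} to the symmetric product of the $N$ conjugates of $x$. The logarithmic height of that product is about $Nh(x)$, so it would be forced into a smaller field only for distortions of size $s\ll(\log\delta)/N$. This is the right order for $n=2$, but not for $n\geq 3$. The span of the conjugates of $x^{\otimes k}$, in contrast, has logarithmic height at most $kh(x)$ per dimension, and the saving in \eqref{ram} is also counted per dimension. This is why Proposition~\ref{propdescent} tolerates distortions of order $(\log\delta)/k$, while Proposition~\ref{propweight} permits $k$ to be as small as a constant times $N^{1/(n-1)}$.

\begin{thebibliography}{99}

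\bibitem{Ba} W. Banaszczyk, \emph{New bounds in some transference theorems in the geometry of numbers}, Math. Ann. \textbf{296} (1993), 625--635.

\bibitem{Be} A. S. Besicovitch, \emph{On the linear independence of fractional powers of integers}, J. London Math. Soc. \textbf{15} (1940), 3--6.

\bibitem{BV} E. Bombieri, J. Vaaler, \emph{On Siegel's lemma}, Invent. Math. \textbf{73} (1983), 11--32.

\bibitem{Bo} J.-B. Bost, \emph{P\'eriodes et isog\'enies des vari\'et\'es ab\'eliennes sur les corps de nombres (d'apr\`es D. Masser et G. W\"ustholz)}, Ast\'erisque \textbf{237} (1996), 115--161.

\bibitem{BGS} J.-B. Bost, H. Gillet, C. Soul\'e, \emph{Heights of projective varieties and positive Green forms}, J. Amer. Math. Soc. \textbf{7} (1994), 903--1027.

\bibitem{DKSS} Z. Dvir, S. Kopparty, S. Saraf, M. Sudan, \emph{Extensions to the method of multiplicities, with applications to Kakeya sets and mergers}, SIAM J. Comput. \textbf{42} (2013), 2305--2328.

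\bibitem{EKL} L. Ein, O. K\"uchle, R. Lazarsfeld, \emph{Local positivity of ample line bundles}, J. Differential Geom. \textbf{42} (1995), 193--219.

\bibitem{FF} M. Forst, L. Fukshansky, \emph{On a new absolute version of Siegel's lemma}, {\tt arXiv:2308.05827}

\bibitem{FHM} M. Fr\k{a}czyk, G. Harcos, P. Maga, \emph{Counting bounded elements of a number field}, Int. Math. Res. Not. IMRN \textbf{2022}, 373--390.

\bibitem{Fu} L. Fukshansky, \emph{Search bounds for zeros of polynomials over the algebraic closure of $\QQ$}, {\tt arXiv:math/0512133}

\bibitem{Ga} \'E. Gaudron, \emph{Minorations simultan\'ees de formes lin\'eaires de logarithmes de nombres alg\'ebriques}, {\tt arXiv:1004.3652}

\bibitem{GR1} \'E. Gaudron, G. R\'emond, \emph{Minima, pentes et alg\`ebre tensorielle}, Israel J. Math. \textbf{195} (2013), 565--591.

\bibitem{GR2} \'E. Gaudron, G. R\'emond, \emph{Corps de Siegel}, J. Reine Angew. Math. \textbf{726} (2017), 187--247.

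\bibitem{Gr} D. R. Grayson, \emph{Reduction theory using semistability}, Comment. Math. Helv. \textbf{59} (1984), 600--634.

\bibitem{J} J.-P. Jouanolou, \emph{Le formalisme du r\'esultant}, Adv. Math. \textbf{90} (1991), 117--263.

\bibitem{RT1} D. Roy, J. L. Thunder, \emph{A note on Siegel's lemma over number fields}, Monatsh. Math. \textbf{120} (1995), 307--318.

\bibitem{RT2} D. Roy, J. L. Thunder, \emph{An absolute Siegel's lemma}, J. Reine Angew. Math. \textbf{476} (1996), 1--26; \emph{Addendum and erratum}, ibid. \textbf{508} (1999), 47--51.

\bibitem{Sc} W. M. Schmidt, \emph{On heights of algebraic subspaces and diophantine approximations}, Ann. of Math. (2) \textbf{85} (1967), 430--472.

\bibitem{Se} J.-P. Serre, \emph{Local fields}, Graduate Texts in Mathematics, Vol. 67, Springer-Verlag, New York, 1979.

\bibitem{Sie} C. L. Siegel, \emph{\"Uber einige Anwendungen diophantischer Approximationen}, Abh. Preuss. Akad. Wiss. Phys.-Math. Kl. (1929), no. 1.

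\bibitem{Sil} J. H. Silverman, \emph{Lower bounds for height functions}, Duke Math. J. \textbf{51} (1984), 395--403.

\bibitem{So} M. Sombra, \emph{The height of the mixed sparse resultant}, Amer. J. Math. \textbf{126} (2004), 1253--1260.

\bibitem{St} U. Stuhler, \emph{Eine Bemerkung zur Reduktionstheorie quadratischer Formen}, Arch. Math. (Basel) \textbf{27} (1976), 604--610.

\bibitem{Z} S. Zhang, \emph{Positive line bundles on arithmetic varieties}, J. Amer. Math. Soc. \textbf{8} (1995), 187--221.

\end{thebibliography}
\end{document}
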